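\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Nf}{{\mathcal N}}
\newcommand{\Sch}{{\rm S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}


\begin{document}

\title[Maximal ionization in QED]{Maximal ionization of atoms\\ in non-relativistic QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An atom with nuclear charge $Z$ and $N<Z+1$ electrons, coupled to the quantized radiation field, is known to have a ground state. We ask whether binding stops when $N$ is large. We prove that it does, for all values of the fine structure constant $\alpha$ and of the ultraviolet cutoff. If $Z\alpha$ and the cutoff stay bounded, the maximal number of electrons is $Z+o(Z)$ as $Z\to\infty$. For fixed $Z$ and small $\alpha$, Lieb's bound $N<2Z+1$ holds, and hydrogen binds exactly two electrons.
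\end{abstract}

\maketitle

\section{Introduction and main results}

In non-relativistic quantum electrodynamics (QED), an atom with $N$ electrons and a static nucleus of charge $Z$ is governed by the Pauli--Fierz Hamiltonian
\begin{equation}\label{eq:ham}
H_{N,Z}=\sum_{j=1}^N\left((\sigma_j\cdot\Pi_j)^2-\frac{Z}{|x_j|}\right)+\sum_{i<j}\frac1{|x_i-x_j|}+\frac1\alpha H_f\,,
\end{equation}
where $\Pi_j=p_j+\sqrt\alpha\,A(x_j)$ and $\sigma_j$ are the Pauli matrices. (We set $\hbar=2m=e=1$, so that the speed of light is $1/\alpha$.) The operator acts in $\bigwedge^NL^2(\R^3;\C^2)\otimes\F$, where $\F$ is the bosonic Fock space over $L^2(\R^3;\C^3)$, and $H_f=d\Gamma(|k|)$ is the second quantization of $|k|$. With $\Phi(u)=a(u)+a^*(u)$ and $G_{\mu,x}(y)=G_\mu(y-x)$, the vector potential is
$$
A_\mu(x)=\Phi(G_{\mu,x})\,,\qquad
\hat G_\mu(k)=\frac{\varphi(k/\Lambda)}{2\pi\sqrt{|k|}}\left(e_\mu-\frac{k_\mu k}{|k|^2}\right),\qquad \mu=1,2,3\,.
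$$
Here $\Lambda>0$ is the ultraviolet cutoff, and $\varphi$ is a fixed real, radial, smooth function supported in the unit ball. As in \cite{LL2}, we have added a longitudinal photon in order to avoid polarization vectors. It is not coupled to anything and changes neither the ground state energy nor the ground states.

The ionization problem asks how many electrons the nucleus can bind. Without the field, that is, for
$$
H^\Sch_{N,Z}=\sum_{j=1}^N\left(p_j^2-\frac{Z}{|x_j|}\right)+\sum_{i<j}\frac1{|x_i-x_j|}\,,
$$
a great deal is known. There is a ground state if $N<Z+1$ \cite{Zh}. Ruskai \cite{Ru} and Sigal \cite{Si} proved that binding stops for large $N$, and Lieb \cite{Li} that a ground state requires $N<2Z+1$; see also \cite{Na}. Lieb, Sigal, Simon and Thirring \cite{LSST} showed that the maximal $N$ is $Z+o(Z)$, and error bounds were given in \cite{FS,SSS}. A recent preprint \cite{OA} obtains $N\leq Z+C$ for strictly bound systems.

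For the Hamiltonian \eqref{eq:ham}, the existence half of this picture was established by Bach, Fr\"ohlich and Sigal \cite{BFS}, Griesemer, Lieb and Loss \cite{GLL}, Barbaroux, Chen and Vugalter \cite{BCV}, and Lieb and Loss \cite{LL}. The purpose of this paper is to supply the other half. We know of no earlier upper bound on $N$ for any $\alpha>0$.

The classical proofs do not carry over. They discard the kinetic energy of the outermost electron, whereas in QED this term produces a positive self-energy, which belongs to the ionization threshold. The self-energy has to be recovered with an error smaller than the Coulomb repulsion, however far away the electron is. Moreover, the massless photons transmit a magnetic interaction that decays as slowly as the Coulomb potential and can be attractive.

Our starting point is the mechanism by which Bellazzini, Frank, Lieb and Seiringer \cite{BFLS}, following \cite{FLS}, proved that negative ions have ground states at the binding threshold. Either so many electrons have left the atom that the energy is too high, or the outer electrons feel a repulsive Coulomb tail, and this tail is larger than the cost of localization. The outcome is a bound on the radius that does not involve the binding energy. We show that the tail also outweighs the cost of localizing the \emph{photons}. Unlike \cite{BFLS}, we localize by cutting along planes and averaging over the planes, a device due to Frank, Killip and Nam \cite{FKN}; see also \cite{FNV}. Field localization was used earlier in \cite{LL} to prove binding and in \cite{FLST} to exclude it for polarons. The main new ingredient is a bound on soft photons that is independent of the size of the atom and is of lower order than $N^2$.

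We now state the results. Let $E_{N,Z}$ and $E^\Sch_{N,Z}$ be the infima of the spectra of $H_{N,Z}$ and $H^\Sch_{N,Z}$, with $E_{0,Z}=E_{0,Z}^\Sch=0$. The following facts hold for all $\alpha$ and $\Lambda$. The operator $H_{N,Z}$ is self-adjoint on the domain of $\sum_jp_j^2+H_f$ \cite{Hi,HH}. One has \cite{GLL,Gr}
\begin{equation}\label{eq:subadd}
E_{N,Z}\leq E_{N-m,Z}+E_{m,0}\qquad\text{for}\ 0\leq m\leq N\,.
\end{equation}
If \eqref{eq:subadd} is strict for all $m\geq1$, then $H_{N,Z}$ has a ground state \cite{GLL}, and this is the case for $N<Z+1$ \cite{LL}. Hence
$$
N_c=N_c(Z,\alpha,\Lambda):=\sup\{N:\ H_{N,Z}\ \text{has a ground state}\}\geq Z\,.
$$

\begin{thm}[Maximal ionization and asymptotic neutrality]\label{thm:max}
For every $\kappa>0$ there is a constant $C$ such that, whenever $Z\geq1$, $0<\alpha\leq\kappa/Z$ and $0<\Lambda\leq\kappa$,
\begin{equation}\label{eq:max}
N_c\leq 2Z+CZ^{15/16}\,.
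\end{equation}
Moreover, $N_c/Z\to1$ as $Z\to\infty$, uniformly for $\alpha$ and $\Lambda$ in this range.
\end{thm}

\begin{thm}[Weak coupling]\label{thm:weak}
For every $Z\geq1$ and $\kappa>0$ there is an $\alpha_0>0$ such that the following holds for all $\alpha\leq\alpha_0$, all $\Lambda\leq\kappa$ and all $N>Z+1$. If $H_{N,Z}$ has a ground state, then so does $H^\Sch_{N,Z}$. In particular $N_c<2Z+1$, and $N_c=2$ if $Z=1$.
\end{thm}

\begin{remark}
Theorem \ref{thm:max} is not perturbative. Since $\kappa$ is arbitrary, $N_c$ is finite for all $Z\geq1$, $\alpha>0$ and $\Lambda>0$. For $N>N_c$, equality holds in \eqref{eq:subadd} for some $m\geq1$.
\end{remark}

\begin{remark}
The condition $N>Z+1$ in Theorem \ref{thm:weak} guarantees that the Coulomb tail is repulsive, and so it plays the role of the hypothesis on the critical charge in \cite{BFLS}. At $N=Z+1$ the last electron sees a neutral atom, and our argument gives no information.
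\end{remark}

\begin{remark}
We do not prove the analogue of the bound $N\leq Z+C$ of \cite{OA}, and we make no use of that result. Our constants depend on an upper bound for the cutoff $\Lambda$, which is measured in atomic units.
\end{remark}


\section{Strategy of the proof}

From now on we assume that
\begin{equation}\label{eq:ass}
N\geq Z\geq1\,,\qquad Z\alpha\leq\kappa\,,\qquad\Lambda\leq\kappa\,,
\end{equation}
and that $\Psi$ is a normalized ground state of $H=H_{N,Z}$ with energy $E$. We write $\la\,\cdot\,\ra$ for expectations in $\Psi$, and $\mathbb P$ for the resulting distribution of the electron positions $X=(x_1,\ldots,x_N)$. Constants $C$ depend only on $\kappa$ and $\varphi$, unless we say otherwise. We put
$$
W=\sum_{i<j}\frac1{|x_i-x_j|}\,,\qquad\tau=Z^{4/3}\,,\qquad\delta=\min\{N^{-1/16},\,\alpha^{1/2}N\}\,,
$$
and $\Nf$ is the photon number operator. The parameter $\delta$ is small both for large $N$ and, at fixed $N$, for small $\alpha$.

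Let $d\nu$ be the normalized measure on the unit sphere. For $t>0$ we define
\begin{align*}
g_t(x)&=\frac1{|x|}\int(x\cdot\nu-t)_+\,d\nu=\frac14\left(1-\frac t{|x|}\right)_+^2,\\
q_t(x,y)&=\frac1{|x-y|}\int\big|(x\cdot\nu-t)_+-(y\cdot\nu-t)_+\big|\,d\nu\,,\\
\G_t(X)&=\sum_{i<j}q_t(x_i,x_j)-Z\sum_jg_t(x_j)\,.
\end{align*}
Thus $\G_t$ is the net Coulomb repulsion across the plane $x\cdot\nu=s$, integrated over $s>t$ and averaged over $\nu$. The central estimate says that a ground state can sustain very little of this repulsion.

\begin{lem}[Tail inequality]\label{lem:tail}
For every $w>0$ there is a $t\in[w,2w]$ such that
\begin{equation}\label{eq:tail}
\la\G_t\ra\leq\frac{CN}{w}+C(1+w)\,\delta N^2\,.
\end{equation}
\end{lem}

The first term on the right is the cost of localizing the electrons, and the second accounts for all effects of the field. We also need some a priori information on $\Psi$.

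\begin{lem}[A priori bounds]\label{lem:apriori}
One has $\la W\ra\leq C\tau N$ and $\la\Nf\ra\leq C\alpha\delta^2N^2$. Moreover,
\begin{equation}\label{eq:compare}
\la H^\Sch_{N,Z}\ra\leq E+\Delta\qquad\text{and}\qquad E\leq E^\Sch_{N,Z}+\Delta\,,
\end{equation}
where $\Delta=C\tau N^{1/2}\big((\alpha N)^{1/2}+(\alpha N)^2\big)$.
\end{lem}

The last ingredient is elementary. Let $n(r)$ be the number of electrons with $|x_j|\leq r$.

\begin{lem}[Geometric lemma]\label{lem:geo}
For all $t>0$,
\begin{equation}\label{eq:geo1}
\G_t\geq\frac{N(N-1)}8-\frac{NZ}4-tW\,.
\end{equation}
Let $\gamma=\sum_jg_t(x_j)\leq N/4$, and let $n_*$ be the number of electrons with $|x_j|\geq2t$. There is a universal $c_0>0$ such that for $0<r\leq t$,
\begin{equation}\label{eq:geo2}
\G_t\geq(n(r)-Z)\,\gamma+c_0\,n_*\,(N-n(r)-1)-\frac{N^2r}{4t}\,.
\end{equation}
\end{lem}

\begin{proof}
Write $a=x\cdot\nu$ and $b=y\cdot\nu$. Then $|(a-t)_+-(b-t)_+|\geq|a_+-b_+|-t$. Pairing $\nu$ with $-\nu$ gives $\int|a_+-b_+|\,d\nu=\frac12\int|a-b|\,d\nu=\frac14|x-y|$. Hence $q_t(x,y)\geq\frac14-t/|x-y|$, which proves \eqref{eq:geo1}.

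If $|y|\leq r\leq t$, then $(b-t)_+=0$. Since $g_t(x)$ vanishes for $|x|\leq t$,
$$
q_t(x,y)=\frac{|x|}{|x-y|}\,g_t(x)\geq\left(1-\frac rt\right)g_t(x)\,.
$$
So the pairs with one electron in the ball of radius $r$ and one outside it contribute at least $n(r)\gamma-N^2r/(4t)$.

Next let $|x|\geq2t$ and $|x|\geq|y|$. On the cap $\{\nu:a\geq\frac34|x|\}$ we have $a-t\geq\frac14|x|\geq\frac18|x-y|$, and therefore
$$
|(a-t)_+-(b-t)_+|\geq\min\{|a-b|,\,a-t\}\geq\tfrac18|(x-y)\cdot\nu|\,.
$$
Integration over the cap gives $q_t(x,y)\geq2c_0$ with a universal $c_0>0$. Among the electrons outside the ball of radius $r$, this applies to at least $\frac12n_*(N-n(r)-1)$ pairs. All other pairs contribute non-negative terms.
\end{proof}

Granting Lemmas \ref{lem:tail} and \ref{lem:apriori}, we can prove both theorems.

\begin{proof}[Proof of Theorem \ref{thm:max}]
We take $w=\tau^{-1/2}=Z^{-2/3}$ in \eqref{eq:tail} and use \eqref{eq:geo1} together with $\la W\ra\leq C\tau N$. This yields
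$$
N-1\leq2Z+CZ^{2/3}+CN^{15/16}\,.
$$
It follows first that $N\leq CZ$, and then that \eqref{eq:max} holds.

For the second assertion, consider a sequence of parameters with $Z\to\infty$, $N=N_c$ and $N/Z\to\lambda\in[1,2]$. We have to show that $\lambda=1$. As in \cite{FS,SSS}, the screening of the nucleus is supplied by Thomas--Fermi theory. We use the following theorem of Lieb and Simon (\cite[Thm.~III.3]{LS}, \cite[Thm.~5.2]{Li2}). If $N/Z\to\lambda\geq1$ and $\psi$ are normalized functions with $\la\psi,H^\Sch_{N,Z}\psi\ra=E^\Sch_{N,Z}+o(Z^{7/3})$, then their rescaled one- and two-particle densities converge, when integrated over bounded sets, to $\rho^{\rm TF}$ and $\rho^{\rm TF}\otimes\rho^{\rm TF}$. Here $\rho^{\rm TF}$ is the neutral Thomas--Fermi density of mass one. Consequently, for every $K>0$,
\begin{equation}\label{eq:tf}
Z^{-1}n(KZ^{-1/3})\to M(K):=\int_{|x|\leq K}\rho^{\rm TF}dx\qquad\text{in mean square}.
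\end{equation}

Since $\alpha N\leq C$, \eqref{eq:compare} gives $\la H^\Sch_{N,Z}\ra\leq E^\Sch_{N,Z}+CZ^{11/6}$. The electronic density matrix of $\Psi$ is therefore a mixture of pure states which, apart from a vanishing total weight, have energy $E^\Sch_{N,Z}+o(Z^{7/3})$. As $n(\cdot)/Z$ is bounded, \eqref{eq:tf} holds for $\mathbb P$ as well.

Fix $K\geq1$ and choose $r=KZ^{-1/3}$ and $w=K^2Z^{-1/3}$. The right side of \eqref{eq:tail} is then $o(Z^2)$. With $n'=N-n(4w)$ we have $n_*(N-n(r)-1)\geq n'(n'-1)$, and $n'/Z\to\lambda-M(4K^2)\geq\lambda-1$. Hence \eqref{eq:geo2} implies in the limit that
$$
c_0(\lambda-1)^2\leq\frac\lambda4\,(1-M(K))+\frac{\lambda^2}{4K}\,.
$$
Letting $K\to\infty$ we find $\lambda=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
By Theorem \ref{thm:max}, only finitely many $N$ can occur for $\alpha\leq\kappa/Z$. It therefore suffices to fix $N>Z+1$, to assume that $H_{N,Z}$ has ground states $\Psi$ along a sequence $\alpha\to0$, and to produce a ground state of $H^\Sch_{N,Z}$. In this proof constants may depend on $N$ and $Z$, and $o(1)$ refers to $\alpha\to0$.

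We begin by showing that the nucleus is screened. Let $n_0$ be the smallest integer with $n_0\geq Z$. Zhislin's theorem gives $\theta:=E^\Sch_{n_0-1,Z}-E^\Sch_{n_0,Z}>0$. Hence $E^\Sch_{n,Z}\geq E^\Sch_{N,Z}+\theta$ for all $n<Z$, while $E^\Sch_{n,Z}\geq E^\Sch_{N,Z}$ for all $n\leq N$. For $r\geq1$ we localize each electron, by the IMS formula, either to $\{|x|<r\}$ or to $\{|x|>r/2\}$. For the outer electrons we drop the kinetic energy and the repulsion, and we bound the attraction from below by $-2Z/r$. The result is
$$
H^\Sch_{N,Z}\geq E^\Sch_{N,Z}+\theta\,\mathbf 1_{\{n(r)<Z\}}-\frac Cr\,.
$$
By \eqref{eq:compare}, $\mathbb P(n(r)<Z)\leq C/r+o(1)$.

Now suppose that $n(r)\geq Z$ and $n_*\geq1$. The first two terms on the right of \eqref{eq:geo2} are then non-negative. If $N-n(r)\geq2$, the second is at least $c_0$. Otherwise $n(r)=N-1$, and the first is at least $(N-1-Z)/16>0$. Thus, for some $c>0$ and all configurations,
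$$
\G_t\geq c\,\mathbf 1_{\{n_*\geq1\}}-C\,\mathbf 1_{\{n(r)<Z\}}-Cr/t\,.
$$
We insert this into \eqref{eq:tail} with $w\geq1$ and $r=\sqrt w$. Since $\delta\to0$, we obtain a uniform bound on the radius,
\begin{equation}\label{eq:radius}
\limsup_{\alpha\to0}\ \mathbb P\Big(\max_j|x_j|\geq4w\Big)\leq Cw^{-1/2}\,.
\end{equation}

Let $\psi$ be the component of $\Psi$ without photons. The remaining components have squared norm at most $\la\Nf\ra=o(1)$. The non-negative operator $H^\Sch_{N,Z}-E^\Sch_{N,Z}$ commutes with $\Nf$, so its expectation in $\psi$ tends to zero by \eqref{eq:compare}. Hence a subsequence of the $\psi$'s converges weakly in $H^1$ and strongly in $L^2_{\rm loc}$. The limit is non-zero by \eqref{eq:radius}, and by weak lower semicontinuity it is a ground state of $H^\Sch_{N,Z}$.

The bound $N_c<2Z+1$ now follows from \cite{Li}. Finally, let $Z=1$. Applying \eqref{eq:compare} with $N=1$ gives $E_{1,1}\to E^\Sch_{1,1}$, and the photon vacuum as a trial state gives $E_{2,1}\leq E^\Sch_{2,1}+o(1)$. Moreover $E_{m,0}\geq0$, and $E^\Sch_{2,1}<E^\Sch_{1,1}<0$ by \cite{Be}. So \eqref{eq:subadd} is strict for $N=2$ and small $\alpha$, and $N_c=2$.
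\end{proof}

It remains to prove the two lemmas. Section \ref{sec:soft} contains the photon bound and the proof of Lemma \ref{lem:apriori}, and Section \ref{sec:tail} the proof of Lemma \ref{lem:tail}.


\section{A bound on soft photons}\label{sec:soft}

The usual estimate on soft photons \cite{BFS,GLL} involves the radius of the atom, over which we have no control at this stage. In this section we prove an estimate that does not.

\begin{prop}[Soft photons]\label{prop:soft}
One has $a(k)\Psi=0$ for $|k|>\Lambda$, and for almost every $k$,
\begin{equation}\label{eq:soft}
\|a(k)\Psi\|^2\leq\frac{C\alpha}{|k|^2}\left(\alpha N+\alpha^2\tau^{1/2}N^{5/2}\right).
\end{equation}
Moreover,
\begin{equation}\label{eq:M}
\M:=\int|k|^{-1/6}\,\|a(k)\Psi\|^2\,dk\leq C\alpha\,\delta^2N^2\,,
\end{equation}
and $\la\Nf\ra\leq C\M$.
\end{prop}

We prepare the proof with two operator inequalities. For a vector $y$ we use the notation $[y]=(1+|y|^2)^{1/2}$. The function $\hat G_\mu$ is a smooth cutoff times a function that is homogeneous of degree $-1/2$ and smooth away from the origin. Hence, uniformly for $\Lambda\leq\kappa$,
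\begin{equation}\label{eq:G}
|G_\mu(y)|\leq C[y]^{-5/2}\,,\qquad|\nabla G_\mu(y)|\leq C[y]^{-7/2}\,.
\end{equation}
The functions $G_\mu$ are real, and $\sum_\mu\partial_\mu G_\mu=0$. Recall that $(\sigma_j\cdot\Pi_j)^2=\Pi_j^2+\sqrt\alpha\,\sigma_j\cdot B(x_j)$. Here $B_\mu(x)=\Phi(G'_{\mu,x})$, where $G'_\mu$ is a linear combination of first derivatives of the $G$'s. We set
$$
T=\sum_j\Pi_j^2\,,\qquad F=\alpha^{-1}H_f\,,\qquad f(X)^2=\sum_{i,j=1}^N[x_i-x_j]^{-1}\leq N+2W\,.
$$

\begin{lem}\label{lem:energy}
One has $T+W+F\leq C(H-E+\tau N)$.
\end{lem}

\begin{proof}
By the Schwarz inequality,
$$
\pm\sqrt\alpha\sum_j\sigma_j\cdot B(x_j)\leq F+\alpha^2\sum_{i,j,\mu,\mu'}\big|\la G'_{\mu,x_i},|k|^{-1}G'_{\mu',x_j}\ra\big|\leq F+Cf^2\,.
$$
In the last step we used \eqref{eq:G} and the fact that $|k|^{-1}$ is convolution with a multiple of $|y|^{-2}$. Let $V=\sum_jZ/|x_j|$. Since $H+V$ is the sum of the non-negative operators $\sum_j(\sigma_j\cdot\Pi_j)^2$, $W$ and $F$, it follows that
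$$
T+W+F\leq C_1(H+V+N)\,.
$$

The operators $A_\mu(x)$ commute with each other. We may therefore apply the Lieb--Thirring inequality, whose constant can be chosen independently of the vector potential \cite{LSe}, to the part of $Z/|x|$ in $\{|x|<Z^{-1/3}\}$. The remaining part is at most $\tau$. This gives
$$
V\leq\frac T{2C_1}+CZ^{7/3}+\tau N\leq\frac T{2C_1}+C\tau N\,.
$$
Finally, trial states without photons show that
\begin{equation}\label{eq:upper}
E\leq E^\Sch_{N,Z}+C\alpha N\leq CN\,.
\end{equation}
The lemma follows from these three bounds.
\end{proof}

The next lemma says that a state of low energy cannot carry a slowly varying current. It is a quantitative form of Bloch's gauge argument \cite{Bo}. Since the test field need not be a gradient, we use different gauges in different cubes. As in \cite{BFLS}, the partition of unity has to respect the Pauli principle.

\begin{lem}[Bound on currents]\label{lem:current}
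Let $b$ be a real, smooth, divergence-free vector field with $|b|\leq1$ and $|\nabla b|\leq\omega$, where $\omega>0$. Let $J=\sum_jb(x_j)\cdot\Pi_j$ and $\epsilon=(\omega^2\tau N)^{1/4}$. Then
\begin{equation}\label{eq:current}
\pm\epsilon J\leq C(H-E+N\epsilon^2)\,.
\end{equation}
\end{lem}

\begin{proof}
If $\epsilon^2\geq\tau$, this follows from $\pm2\epsilon J\leq T+N\epsilon^2$ and Lemma \ref{lem:energy}. So let $\epsilon^2<\tau$.

We tile $\R^3$ by cubes of side length $\ell=\sqrt N/\epsilon$. Let $0\leq\eta\leq1$ be a periodic function that vanishes within distance $\ell/(24N)$ of the faces, equals one at distance at least $\ell/(12N)$ from them, and satisfies $|\nabla\eta|\leq24N/\ell$. The set $\{\eta\neq1\}$ has volume fraction at most $1/(2N)$. With $du$ denoting normalized Lebesgue measure on one cube, we conclude that
$$
D(X):=\int\prod_j\eta(x_j-u)^2\,du\geq\frac12\,.
$$
The functions $\chi_u(X)=D(X)^{-1/2}\prod_j\eta(x_j-u)$ are symmetric, and $\int\chi_u^2\,du=1$. Normalization projects the gradient onto the tangent space of the unit sphere in $L^2(du)$, and so
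$$
\int|\nabla\chi_u|^2\,du\leq2\sum_j\int|\nabla\eta(x_j-u)|^2\,du\leq\frac{CN^2}{\ell^2}=CN\epsilon^2\,.
$$

Shift the tiling by $u$, and on the shifted cube with center $z$ put $\theta_u(x)=b(z)\cdot x$. Inside the cubes $|\nabla\theta_u|\leq1$ and $|\nabla\theta_u-b|\leq C\omega\ell$. Let $\psi$ be normalized and in the form domain of $H$. Since $\chi_u$ vanishes when any electron is near a face,
$$
\psi_u=\exp\Big(\mp i\epsilon\sum_j\theta_u(x_j)\Big)\chi_u\psi
$$
is again anti-symmetric and in the form domain. The IMS formula gives
\begin{align*}
0&\leq\int\la\psi_u,(H-E)\psi_u\ra\,du\\
&\leq\la\psi,(H-E)\psi\ra+CN\epsilon^2\mp2\epsilon\re\sum_j\int\la\chi_u^2\psi,\nabla\theta_u(x_j)\cdot\Pi_j\psi\ra\,du\,.
\end{align*}
If $\nabla\theta_u$ is replaced by $b$, the last term becomes $\mp2\epsilon\la\psi,J\psi\ra$. Since $\epsilon\omega\ell=\epsilon^2\tau^{-1/2}$, the error in this replacement is at most
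$$
C\epsilon^2\tau^{-1/2}\sum_j\|\Pi_j\psi\|\leq C\epsilon^2\big(N+\tau^{-1}\la\psi,T\psi\ra\big)\leq C\la\psi,(H-E+N\epsilon^2)\psi\ra\,,
$$
by Lemma \ref{lem:energy} and $\epsilon^2<\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:soft}]
We start from the pull-through formula (see, e.g., \cite{BFS,GLL}), which is obtained by commuting $a_\mu(k)$ through $H$. With $e=e_\mu-k_\mu k/|k|^2$ and $R=(H-E+|k|/\alpha)^{-1}$, it reads
$$
a_\mu(k)\Psi=-\frac{\sqrt\alpha\,\varphi(k/\Lambda)}{2\pi\sqrt{|k|}}\,R\sum_j\exp(-ik\cdot x_j)\big(2e\cdot\Pi_j-i\sigma_j\cdot(k\wedge e)\big)\Psi\,.
$$
This vanishes for $|k|>\Lambda$, which also shows that $\la\Nf\ra\leq C\M$.

The spin terms are bounded by $\|R\|N|k|\leq\alpha N$. For the other terms we apply Lemma \ref{lem:current} with $\omega=|k|$ and with $b(x)=e\cos(k\cdot x)$ or $b(x)=e\sin(k\cdot x)$. Put $L=H-E+N\epsilon^2$. Then \eqref{eq:current} means that $\|L^{-1/2}JL^{-1/2}\|\leq C/\epsilon$. Since $L^{1/2}\Psi=\sqrt N\epsilon\Psi$, we get $\|L^{-1/2}J\Psi\|\leq C\sqrt N$. By the spectral theorem,
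$$
\|RJ\Psi\|^2\leq CN\|RL^{1/2}\|^2\leq CN\left(\frac\alpha{|k|}+\frac{\alpha^2N\epsilon^2}{|k|^2}\right)=\frac C{|k|}\left(\alpha N+\alpha^2\tau^{1/2}N^{5/2}\right).
$$
For $|k|\leq\kappa$ this also dominates the square of the spin terms, and \eqref{eq:soft} follows.

Integrating \eqref{eq:soft} over $|k|\leq\kappa$ gives $\M\leq C\alpha^2N^4$. Alternatively, we use \eqref{eq:soft} for $|k|<s$, and for $|k|\geq s$ the bound $\la H_f\ra\leq C\alpha\tau N$ from Lemma \ref{lem:energy}. This gives
$$
\alpha^{-1}\M\leq C\left(\alpha N+\alpha^2\tau^{1/2}N^{5/2}\right)s^{5/6}+C\tau Ns^{-7/6}\,.
$$
With $s=\tau N^{-3/4}$ the right side equals
$$
C\left(\alpha Z^{10/9}N^{3/8}+\alpha^2Z^{16/9}N^{15/8}+\tau^{-1/6}N^{15/8}\right),
$$
which is at most $CN^{15/8}$ by \eqref{eq:ass}. The two bounds on $\M$ together are \eqref{eq:M}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:apriori}]
The bounds on $\la W\ra$ and $\la\Nf\ra$ are contained in Lemma \ref{lem:energy} and Proposition \ref{prop:soft}, and the second inequality in \eqref{eq:compare} follows from \eqref{eq:upper}. Let $\beta=\alpha N$. Since $\la H_f\ra\leq C\alpha\tau N$,
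$$
Y:=\alpha\sum_j\|A(x_j)\Psi\|^2\leq C\beta\,(1+\la H_f\ra)\leq C(\beta+\beta^2\tau)\,.
$$
Likewise, the expectation of $\sqrt\alpha\sum_j\sigma_j\cdot B(x_j)$ is at most $C\beta\sqrt{\tau N}$ in absolute value. Moreover, $\sum_j\|p_j\Psi\|^2\leq(\la T\ra^{1/2}+Y^{1/2})^2$ and $\la T\ra\leq C\tau N$. Dropping $F\geq0$ we obtain
$$
\la H^\Sch_{N,Z}\ra\leq E+C\big(\sqrt{\tau NY}+Y+\beta\sqrt{\tau N}\big)\leq E+\Delta\,.\qedhere
$$
\end{proof}


\section{Proof of Lemma \ref{lem:tail}}\label{sec:tail}

We cut the electrons and the photons along the same plane and compare the two pieces with $\Psi$ by means of \eqref{eq:subadd}. The errors are estimated only after integration over the position of the plane.

\begin{proof}[Proof of Lemma \ref{lem:tail}]
Fix a smooth non-decreasing function $\vartheta$ with $\vartheta=0$ on $(-\infty,0]$ and $\vartheta=\pi/2$ on $[1,\infty)$. For a unit vector $\nu$ and $s\geq w$, let
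\begin{align*}
\chi_0(x)&=\cos\vartheta\big((x\cdot\nu-s)/w\big)\,,&\chi_1(x)&=\sin\vartheta\big((x\cdot\nu-s)/w\big)\,,\\
\xi_0(y)&=\cos\vartheta(y\cdot\nu-s)\,,&\xi_1(y)&=\sin\vartheta(y\cdot\nu-s)\,.
\end{align*}
For $S\subset\{1,\ldots,N\}$ put $\Psi_S=\prod_{j\notin S}\chi_0(x_j)\prod_{j\in S}\chi_1(x_j)\,\Psi$. This vector is anti-symmetric within each of the two groups of electrons, and $\sum_S\|\Psi_S\|^2=1$. As in \cite{DG}, let $U:\F\to\F\otimes\F$ be the second quantization of the isometry $u\mapsto(\xi_0u,\xi_1u)$.

Let $H_S$ be the sum of $H_{N-|S|,Z}$, acting on the electrons outside $S$ and the first Fock space, and of $H_{|S|,0}$, acting on the electrons in $S$ and the second Fock space. By \eqref{eq:subadd},
\begin{equation}\label{eq:start}
E\leq\sum_S\la U\Psi_S,H_SU\Psi_S\ra\,.
\end{equation}
The vectors $U\Psi_S$ lie in the form domain of $H_S$, because $\la\Nf\ra<\infty$ and the operator $\sum_a\xi_a|k|\xi_a-|k|$ is bounded (its kernel is given below).

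To evaluate \eqref{eq:start}, decompose $(u,0)$ into its projection onto the range of the isometry and an orthogonal remainder $u^\perp$. Then
$$
(\Phi(u)\otimes1)U\psi=U\Phi(\xi_0u)\psi+a^*(u^\perp)U\psi\,.
$$
The last vector is orthogonal to the range of $U$ and has norm $\|\xi_1u\|\,\|\psi\|$. The same holds for the second Fock space, with $\xi_0$ and $\xi_1$ exchanged. Thus an electron on side $a\in\{0,1\}$ has its form factors multiplied by $\xi_a$, and its kinetic energy acquires the extra term $\alpha\sum_\mu\|\xi_{1-a}G_{\mu,x}\|^2$.

We expand the squares, use the IMS formula, and integrate \eqref{eq:start} over $s\in[w,s_1]$, where $s_1<\infty$. With
$$
\varrho(x,y)=\int_w^{s_1}\sum_{a=0,1}\chi_a(x)^2\,(1-\xi_a(y))\,ds\,,
$$
the result is
\begin{equation}\label{eq:cut}
\int_w^{s_1}\Big\la\sum_{i\neq j}\frac{\chi_0(x_i)^2\chi_1(x_j)^2}{|x_i-x_j|}-Z\sum_j\frac{\chi_1(x_j)^2}{|x_j|}\Big\ra\,ds\leq\frac{CN}w+\sum_{n=1}^4I_n\,,
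\end{equation}
where
\begin{align*}
I_1&=\frac1\alpha\big\la d\Gamma(\mathcal L)\big\ra\,,\qquad\mathcal L=\int_w^{s_1}\Big(\sum_a\xi_a|k|\xi_a-|k|\Big)\,ds\,,\\
I_2&=-2\sqrt\alpha\,\re\sum_{j,\mu}\big\la\Pi_{j,\mu}\Psi,\Phi\big(\varrho(x_j,\cdot)\,G_{\mu,x_j}\big)\Psi\big\ra\,,\\
I_3&=-\sqrt\alpha\sum_{j,\mu}\big\la\sigma_{j,\mu}\,\Phi\big(\varrho(x_j,\cdot)\,G'_{\mu,x_j}\big)\big\ra\,,\\
I_4&=\alpha\sum_{j,\mu,a}\int_w^{s_1}\Big\la\chi_a(x_j)^2\Big(\Phi\big((1-\xi_a)G_{\mu,x_j}\big)^2+\|\xi_{1-a}G_{\mu,x_j}\|^2\Big)\Big\ra\,ds\,.
\end{align*}
In $I_2$ we used that the terms containing $\nabla\chi_a$ are purely imaginary.

The integrand of $\varrho$ lies in $[0,1]$, and it vanishes unless $s$ is within distance $\bar w:=1+w$ of the interval between $x\cdot\nu$ and $y\cdot\nu$. Since $\chi_a$ and $\xi_a$ are monotone in $s$, we get
\begin{equation}\label{eq:rho}
0\leq\varrho(x,y)\leq C\bar w\,[x-y]\,,\qquad|\nabla_x\varrho|+|\nabla_y\varrho|\leq C\,.
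\end{equation}
We shall show that each $I_n$ is at most $C\bar w\,\delta N^2$, uniformly in $s_1$ and $\nu$. We use repeatedly that $\alpha\tau^{1/2}\leq\kappa$ and $\alpha N\leq C\delta N^2$, both by \eqref{eq:ass}.

We begin with $I_1$. By the localization formula for $|k|$ \cite{LY}, the operator $\mathcal L$ has the kernel
$$
\frac{m(y,y')}{2\pi^2|y-y'|^4}\,,\qquad m(y,y')=\int_w^{s_1}\sum_a(\xi_a(y)-\xi_a(y'))^2\,ds\,.
$$
Here $m\leq C\min\{|y-y'|^2,|y-y'|\}$ and $|\nabla_ym|\leq C$. Using a smooth partition of unity in $|y-y'|$, we write $\mathcal L=\sum_{n\geq0}\mathcal L_n$, with $|y-y'|\leq2$ for $n=0$ and $|y-y'|\sim2^n$ for $n\geq1$. Schur's test gives $\|\mathcal L_n\|\leq C$ for all $n$, and $\|\nabla\mathcal L_n\|\leq C2^{-n}$ for $n\geq1$. By interpolation, $\||k|^{1/12}\mathcal L_n\|\leq C2^{-n/12}$ for $n\geq1$. Summing over $n$ we find
$$
|\la u,\mathcal Lu\ra|\leq C\|u\|^2+C\||k|^{-1/12}u\|\,\|u\|\leq C\la u,(1+|k|^{-1/6})u\ra\,.
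$$
Hence $I_1\leq C\alpha^{-1}\M\leq C\delta^2N^2$, by Proposition \ref{prop:soft}.

We turn to $I_2$. Let $u_\mu=\varrho(x_j,\cdot)\,G_{\mu,x_j}$. Its $L^2$ norm is not bounded uniformly in $s_1$, so we commute the creation operator past $\Pi_{j,\mu}$. Since $\sum_\mu\partial_\mu G_\mu=0$,
$$
\sum_\mu\la\Pi_{j,\mu}\Psi,a^*(u_\mu)\Psi\ra=\sum_\mu\la a(u_\mu)\Psi,\Pi_{j,\mu}\Psi\ra+\Big\la-ia^*(v)+\sqrt\alpha\sum_\mu\la G_{\mu,x_j},u_\mu\ra\Big\ra\,,
$$
where $v=\sum_\mu(\partial_{x_\mu}\varrho)(x_j,\cdot)\,G_{\mu,x_j}$. By \eqref{eq:G} and \eqref{eq:rho},
$$
\|v\|\leq C\,,\qquad|\la G_{\mu,x_j},u_\mu\ra|\leq C\bar w\,,\qquad|\nabla u_\mu(y)|\leq C\bar w\,[y-x_j]^{-5/2}\,.
$$
The Hardy--Littlewood--Sobolev inequality yields
$$
\||k|^{1/12}u_\mu\|_2\leq C\|\nabla u_\mu\|_{36/29}\leq C\bar w\,,
$$
where we used $36/29>6/5$. Thus $\|a(u_\mu)\Psi\|\leq C\bar w\M^{1/2}$. Since $\sum_j\|\Pi_j\Psi\|\leq C\tau^{1/2}N$ by Lemma \ref{lem:energy}, we conclude from \eqref{eq:M} that
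$$
|I_2|\leq C\bar w\big(\sqrt{\alpha\tau}\,N\M^{1/2}+\alpha N\big)\leq C\bar w\,\delta N^2\,.
$$

The term $I_3$ is simpler. By \eqref{eq:G} and \eqref{eq:rho} we have $\|\varrho(x,\cdot)G'_{\mu,x}\|\leq C\bar w$, and so
$$
|I_3|\leq C\bar w\sqrt\alpha\,N\la\Nf\ra^{1/2}\leq C\bar w\,\delta N^2\,.
$$

For $I_4$ we use the inequalities $\Phi(u)^2\leq4a^*(u)a(u)+2\|u\|^2$, $(1-\xi_a)^2\leq1-\xi_a$ and $\xi_{1-a}^2\leq2(1-\xi_a)$. They give
$$
I_4\leq C\bar w\,\alpha N+4\alpha\,\la d\Gamma(Q)\ra\,,
$$
where $Q$ is the non-negative one-photon operator, depending on $X$,
$$
Q=\sum_{j,\mu,a}\int_w^{s_1}\chi_a(x_j)^2\,\big|(1-\xi_a)G_{\mu,x_j}\big\ra\big\la(1-\xi_a)G_{\mu,x_j}\big|\,ds\,.
$$
Estimating the $N$ summands separately would lose too much. Instead we use that the Coulomb repulsion keeps the electrons apart. Let $h_j(y)=[y-x_j]^{-2}$. By the Schwarz inequality in $s$, \eqref{eq:G} and \eqref{eq:rho}, the kernel of $Q$ satisfies
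$$
|Q(y,y')|\leq C\sum_j\frac{\sqrt{\varrho(x_j,y)\,\varrho(x_j,y')}}{[y-x_j]^{5/2}\,[y'-x_j]^{5/2}}\leq C\bar w\sum_jh_j(y)h_j(y')\,.
$$
The operator $|k|^{-1/2}$ is convolution with a positive multiple of $|y|^{-5/2}$, and therefore $0\leq\la h_i,|k|^{-1/2}h_j\ra\leq C[x_i-x_j]^{-1/2}$. It follows that
$$
\Tr\big(|k|^{-1/4}Q|k|^{-1/4}\big)^2\leq C\bar w^2\sum_{i,j}\la h_i,|k|^{-1/2}h_j\ra^2\leq C\bar w^2f^2\,.
$$
Hence $Q\leq C\bar wf|k|^{1/2}$, and by the Schwarz inequality
$$
\la d\Gamma(Q)\ra\leq C\bar w\,\la f\Psi,H_ff\Psi\ra^{1/2}\la\Nf\ra^{1/2}\,.
$$
The function $f$ is bounded and symmetric. With $d_i=\sum_j[x_i-x_j]^{-1}\leq N$ we have $f^2=\sum_id_i$ and $|\nabla_if|\leq d_i/f$, so that $|\nabla f|^2\leq N$. Since $\Psi$ is a ground state, $\la f\Psi,(H-E)f\Psi\ra=\la|\nabla f|^2\ra$. Lemma \ref{lem:energy}, applied to $f\Psi$ and to $\Psi$, now gives
$$
\la f\Psi,H_ff\Psi\ra\leq C\alpha\big(N+\tau N\la f^2\ra\big)\leq C\alpha\tau^2N^2\,.
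$$
Altogether,
$$
I_4\leq C\bar w\big(\alpha N+\alpha^2\tau\,\delta N^2\big)\leq C\bar w\,\delta N^2\,.
$$

It remains to identify the left side of \eqref{eq:cut}. We may let $s_1\to\infty$ by monotone convergence, because the nuclear term is at most $NZ$. We have $\chi_1(x)^2=\zeta(x\cdot\nu-s)$, where $\zeta$ is the distribution function of a probability measure on $[0,w]$. Let $P$ be the translate of this measure to $[w,2w]$. Then
$$
\int_w^\infty\chi_1(x)^2\,ds=\int(x\cdot\nu-t)_+\,dP(t)\,.
$$
Furthermore, $\chi_0(x)^2\chi_1(y)^2+\chi_0(y)^2\chi_1(x)^2\geq|\chi_1(x)^2-\chi_1(y)^2|$, and since $\zeta$ is monotone,
$$
\int_w^\infty\big|\chi_1(x)^2-\chi_1(y)^2\big|\,ds=\int\big|(x\cdot\nu-t)_+-(y\cdot\nu-t)_+\big|\,dP(t)\,.
$$
Averaging \eqref{eq:cut} over $\nu$ therefore gives
$$
\int\la\G_t\ra\,dP(t)\leq\frac{CN}w+C(1+w)\,\delta N^2\,,
$$
and \eqref{eq:tail} holds for at least one $t\in[w,2w]$.
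\end{proof}


\end{document}
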